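\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{\bf Is it ever safe to vote strategically without agreeing on a ballot?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slinko and White proved that every onto, non-dictatorial social choice rule with at least three alternatives has a manipulation that cannot backfire when voters with the manipulator's preferences copy it. Their guarantee covers one voter type and one strategic ballot. We relax both restrictions. Call two voters allies if they have the same best and the same worst alternative. We show that, with four or more alternatives, every such rule has a manipulation that cannot backfire whatever ballots the manipulator's allies cast. This is false if allies need share only their best alternative, or only their worst. With three alternatives it is false for every electorate of three or more voters, but it becomes true if allies who do not copy the manipulator keep their best alternative above their worst. In general no further ballot can be allowed. The proofs use neither the Slinko--White theorem nor the Gibbard--Satterthwaite theorem, and yield both.

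\medskip
\noindent\emph{Keywords:} social choice rule, strategic voting, safe manipulation, mis-coordination, Gibbard--Satterthwaite theorem.
\end{abstract}

\section{Introduction}

\subsection{Overview}

We study elections in which voters submit strict rankings and one of at least three alternatives is chosen. By the theorem of \citet{Gibbard} and \citet{Satterthwaite}, every onto, non-dictatorial rule sometimes rewards a voter who misreports while the others are sincere. Such a voter has reason to doubt that the others will be sincere, since those who share her preferences also share her motives. \citet{SW} called her strategic vote \emph{safe} if she cannot lose when some of them cast it too. They proved that every onto, non-dictatorial rule can be manipulated by a safe vote.

Voters with a common aim, however, need not pursue it with the same ballot.

\begin{example}\label{ex:borda}
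Four voters use the Borda rule, with ties broken alphabetically. Their sincere preferences are
\[
\begin{array}{c|c|c|c}
1&2&3&4\\ \hline
A&A&B&D\\
B&B&D&C\\
C&C&A&B\\
D&D&C&A\\ \hline
\end{array}
\]
The scores of $A,B,C,D$ are $7,8,4,5$, so $B$ wins. If voter 1, voter 2, or both vote $ACDB$, then $A$ wins. Thus $ACDB$ is a safe vote for voter 1. Voter 2, acting alone, could also elect $A$ by voting $ADCB$. But if voter 1 chooses $ACDB$ and voter 2 chooses $ADCB$, the scores become $7,4,5,8$, and their worst alternative wins.
\end{example}

In their closing discussion Slinko and White name two limitations of their framework: voters of one type may choose conflicting strategic ballots, and voters of other types may be insincere. We ask how much of their theorem survives when both things can happen.

Call two voters \emph{allies} if they agree on the best alternative and on the worst. With $m$ alternatives, a voter's allies may be of any of $(m-2)!$ types. For $m\ge4$ we prove that every onto, non-dictatorial rule has a manipulation that is safe against \emph{arbitrary} behaviour of the allies. The reason is that the rule can always be manipulated either by a voter who has nothing to lose or by a voter who has no allies, however large the electorate is.

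For $m=3$ this statement fails, even among anonymous and Pareto efficient rules. There we prove that some manipulation is safe as long as each ally either copies it or ranks the common best alternative above the common worst. Hence the Slinko--White theorem can be strengthened for every $m\ge3$.

Section~\ref{sec:model} states the results, and Section~\ref{sec:examples} gives the examples that mark their limits. Sections~\ref{sec:tools}--\ref{sec:four} contain the proofs of the positive results. Section~\ref{sec:discussion} lists some open questions.

\subsection{Related literature}

Three lines of work bear on this paper: safe manipulation, manipulation when other ballots are uncertain, and refinements of the Gibbard--Satterthwaite theorem.

The closest result is that of \citet{SW}, from whom we also take the notion of an escape. \citet{HE} and \citet{IYEW} studied the complexity of finding safe votes, and \citet{WR} the probability that one exists. Hazon and Elkind also proposed letting followers have preferences different from the leader's, and examined the resulting computational problems. \citet{PV} studied, for several particular rules, the numbers of voters and alternatives for which unsafe group manipulation occurs. \citet{GHRS} analysed games among manipulators of $k$-approval rules. We know of no earlier extension of the Slinko--White existence theorem to followers who cast different strategic ballots or have different preferences.

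In the second line, \citet{CWX} and \citet{HST} require a misreport to dominate the sincere vote over the profiles that the voter considers possible. \citet{Yoshimura} bounds the number of ballots a voter must know in order to manipulate certain tops-only rules in this sense. The word `safe' is used there too, but the misreport is compared with the sincere vote profile by profile. We follow Slinko and White in comparing it with the outcome when everybody is sincere. \citet{ABF} study obvious manipulations by groups whose members can coordinate their reports.

In the third line, \citet{MR} bound from below the proportion of manipulable profiles, and \citet{MS} derive dictatorship from efficiency and a weakening of strategy-proofness. Theorem~\ref{thm:full} below also derives dictatorship from a weakening of strategy-proofness, and assumes neither efficiency nor unanimity. Its two-voter step adapts the option-set method of \citet{BP}; see also \citet{Sen}.

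\section{The model and the results}\label{sec:model}

There are $n\ge1$ voters and a finite set $\cA$ of $m\ge3$ alternatives. A \emph{ballot}, or \emph{type}, is a strict linear order on $\cA$, written from best to worst. A \emph{profile} $R=(R_1,\dots,R_n)$ lists a ballot for each voter, and a \emph{rule} $F$ assigns an alternative to each profile. We write $R[V\to L]$ for the profile obtained from $R$ when every voter in $V$ switches to $L$, and $R[i\to L]$ when $V=\{i\}$. The \emph{option set} of voter $i$ is
\[
O_i(R)=\{F(R[i\to L]) : L\text{ is a ballot}\}.
\]
The rule is \emph{dictatorial} if there is a voter whose best alternative in the range of $F$ is always elected. For onto rules this is the usual definition.

A \emph{manipulation} is a triple $(R,i,L)$ such that $R_i$ ranks $F(R[i\to L])$ above $F(R)$. It is \emph{safe} if $R_i$ ranks $F(R[V\to L])$ no lower than $F(R)$ for every set $V\ni i$ of voters of type $R_i$ who have an incentive to vote $L$. Here a voter has such an incentive if she belongs to a set of voters of her type who gain by all switching to $L$.

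\begin{theorem}[\citealp{SW}]\label{thm:SW}
Every onto, non-dictatorial rule with $m\ge3$ has a safe manipulation.
\end{theorem}

We enlarge both the set of voters who may deviate and the set of ballots open to them.

\begin{definition}[Allies and loyal ballots]
The \emph{allies} of voter $i$ at $R$ are the voters $j\ne i$ for whom $R_j$ has the same first and the same last alternative as $R_i$. A ballot is \emph{loyal} for these voters if it ranks that first alternative above that last alternative.
\end{definition}

Exactly half of all ballots are loyal, and the sincere ballot of each ally is among them.

\begin{definition}[Joint and full safety]
Let $(R,i,L)$ be a manipulation. Consider the profiles in which $i$ votes $L$ and every other voter who is not her ally at $R$ votes as in $R$. The manipulation is \emph{fully safe} if $R_i$ ranks the outcome of every such profile no lower than $F(R)$. It is \emph{jointly safe} if this holds for every such profile in which each ally casts either $L$ or a loyal ballot. In both cases different allies may cast different ballots.
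\end{definition}

Fully safe manipulations are jointly safe, and jointly safe manipulations are safe. The manipulation by voter 1 in Example~\ref{ex:borda} is safe but not jointly safe.

\begin{definition}[Escapes and solitary manipulations]
A manipulation $(R,i,L)$ is an \emph{escape} if $R_i$ ranks $F(R)$ last. It is \emph{solitary} if $i$ has no allies at $R$.
\end{definition}

Manipulations of both kinds are fully safe. Our main results are the following two theorems.

\begin{theorem}\label{thm:joint}
Every onto, non-dictatorial rule with $m\ge3$ has a jointly safe manipulation.
\end{theorem}

\begin{theorem}\label{thm:full}
Suppose that $m\ge4$ or $n\le2$. Every non-dictatorial rule that takes at least three values has an escape or a solitary manipulation. In particular, it has a fully safe manipulation.
\end{theorem}

The next theorem shows that three natural further strengthenings are false.

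\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For $m=3$ and every $n\ge3$, some anonymous, Pareto efficient rule has no fully safe manipulation.
\item[(b)] For $m=3$ and every $n\ge5$, Theorem~\ref{thm:joint} fails if the allies may also use any one of their three disloyal ballots.
\item[(c)] For every $m\ge4$, if allies are required to share only their first alternative, then some anonymous, onto rule with $n\ge2$ has no fully safe manipulation. The same is true if they are required to share only their last alternative.
\end{enumerate}
\end{theorem}

A Pareto efficient rule is onto, and an anonymous, onto rule with $n\ge2$ is non-dictatorial. Thus fully safe manipulations exist for all onto, non-dictatorial rules \emph{if and only if} $m\ge4$ or $n\le2$.

\section{The limits of safety. Further examples}\label{sec:examples}

The three examples in this section prove Theorem~\ref{thm:sharp}. The first is a variant of the familiar unanimity rule with a status quo.

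\begin{example}[Three alternatives]\label{ex:three}
Let $\cA=\{A,B,C\}$ and $n\ge3$. Call $A$ or $B$ \emph{eligible} if every voter ranks it above $C$. If neither is eligible, $C$ wins. If exactly one is eligible, it wins. If both are, then everybody ranks $C$ last. In that case a unanimous first choice wins; failing unanimity, the winner is whichever of $A$ and $B$ has \emph{fewer} first places, with ties going to $A$. This rule is anonymous and Pareto efficient.

A voter's options are $C$ and the alternatives that all the others rank above $C$. Unless everybody ranks $C$ last, her sincere ballot gives her the best of these options. So a manipulator has type $XYC$, where $\{X,Y\}=\{A,B\}$, at a profile where everybody ranks $C$ last and $Y$ wins. At least $n/2$ voters then have type $XYC$, so she has an ally. That ally elects $C$ by voting $CXY$ or $CYX$, whatever the manipulator does. This proves (a).

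If $n\ge5$, she has at least two allies. The remaining disloyal ballot is $YCX$. If one ally casts it and another casts the loyal ballot $XCY$, then $C$ wins again. This proves (b).
\end{example}

In the next two examples $m\ge4$ and two alternatives $A,B$ are fixed. We start from a strategy-proof vote between $A$ and $B$, and let other alternatives win at certain \emph{exceptional} profiles.

\begin{example}[Sharing only the first alternative]\label{ex:top}
Let $n=2m$. A profile is exceptional, with winner $C\notin\{A,B\}$, if everybody ranks $B$ last, $C$ has four first places, and every alternative other than $B$ and $C$ has two. At all other profiles $A$ wins if everybody ranks $A$ above $B$, and $B$ wins otherwise.

Changing one ballot of an exceptional profile either preserves all first-place counts or makes two of them odd. So one voter cannot move between exceptional profiles with different winners. Hence, for any manipulation $(R,i,L)$, exactly one of $R$ and $R[i\to L]$ is exceptional.

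If $R$ is exceptional, then $i$ ranks $B$ last. Another voter shares her first alternative and can elect $B$ by ranking it first.

If $R[i\to L]$ is exceptional, then $F(R)$ is whichever of $A$ and $B$ voter $i$ prefers. Her first alternative is therefore not $B$, so some other voter $j$ shares it. Starting from $R[i\to L]$, voter $j$ can elect $B$ by ranking it first. He can also elect $A$, by changing his first alternative and keeping $B$ last. One of these outcomes is worse for $i$ than $F(R)$.
\end{example}

\begin{example}[Sharing only the last alternative]\label{ex:bottom}
Let $n=2(m-1)$. For each $X\ne A$ fix a ballot $M_X$ with $A$ first, $X$ last and, if $X\ne B$, with $B$ second to last. A profile is exceptional, with winner $C\notin\{A,B\}$, if two voters rank $A$ last and, for each $X\notin\{A,C\}$, two voters cast $M_X$. At all other profiles $B$ wins if at least three voters rank $B$ above $A$, and $A$ wins otherwise. By the parity of the last-place counts, for any manipulation $(R,i,L)$ exactly one of $R$ and $R[i\to L]$ is again exceptional. Let $C$ be its winner.

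Suppose $R$ is exceptional. A voter who ranks $A$ last can change the outcome only to $A$. So $R_i=M_X$ for some $X\ne C$, and $i$ prefers $C$ to $B$. The other $M_X$ voter can elect $B$ by ranking $A$ last.

Suppose $R[i\to L]$ is exceptional, and let $Z$ be last in $R_i$. Then $Z\ne C$. In each of the following cases, other voters who rank $Z$ last can change $R[i\to L]$ so that the outcome is worse for $i$ than $F(R)$.
\begin{itemize}
\item $Z=A$. Since $R$ is not exceptional, $L$ does not rank $A$ last. So two other voters do, and $F(R)=B$. They elect $A$ by switching to $M_B$.
\item $R_i$ ranks $A$ above $B$. Then $F(R)=A$. An $M_Z$ voter other than $i$ elects $B$ by ranking $A$ last.
\item $Z\ne A$, $R_i$ ranks $B$ above $A$, and $L$ does not rank $A$ last. Then $Z\ne B$ and $F(R)=B$. An $M_Z$ voter other than $i$ elects $A$ by switching to $M_B$.
\item $Z\ne A$, $R_i$ ranks $B$ above $A$, and $L$ ranks $A$ last. Then $Z\ne B$ and $F(R)=A$. The two $M_Z$ voters elect $Z$ by switching to $M_C$.
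\end{itemize}
Together with Example~\ref{ex:top}, this proves (c).
\end{example}

\section{Proofs of Theorems~\ref{thm:joint} and~\ref{thm:full}: the plan and the common tools}\label{sec:tools}

We prove both theorems by assuming that the desired manipulation does not exist and finding a dictator. In either case we may assume that
\begin{equation}\label{eq:standing}
F\text{ has no escape and no solitary manipulation,}
\end{equation}
and we do so until the end of Section~\ref{sec:four}. In particular, \emph{a voter with no allies always gets her best option}. This section records two further consequences of~\eqref{eq:standing}. Section~\ref{sec:three} proves Theorem~\ref{thm:joint} for $m=3$. Section~\ref{sec:four} proves Theorem~\ref{thm:full}, which contains Theorem~\ref{thm:joint} for $m\ge4$.

\begin{proposition}\label{prop:last}
Let $R$ be a profile and $X$ an alternative.
\begin{enumerate}
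\item[(a)] If $F(R)=X$, then $X$ still wins after any changes in the ballots of voters who rank $X$ last at $R$.
\item[(b)] If $F(R)\ne X$, then $X$ still loses after any voters switch to ballots that rank $X$ last.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), make the changes one at a time. The first one to alter the outcome would be an escape. For (b), if $X$ won after the switch, then by (a) it would still win after the switch was undone.
\end{proof}

The ballots of a set of voters \emph{force} $X$ if they make $X$ win however the remaining voters vote. Two different voters cannot each force a different alternative.

Let $\cB\subseteq\cA$ have at least two elements. Voter $i$ \emph{controls $X$ in $\cB$} if $X\in O_i(R)\subseteq\cB$ for some profile $R$ at which all the other voters rank $X$ last. A voter who can force $X$ controls $X$ in $\cA$.

\begin{proposition}\label{prop:control}
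If $i$ controls $X$ in $\cB$, then she forces $X$ with every ballot whose best element of $\cB$ is $X$. If each $X\in\cB$ is controlled in $\cB$ by some voter, then $F$ is dictatorial.
\end{proposition}

\begin{proof}
Take $R$ as in the definition, and let $P$ be a ballot whose best element of $\cB$ is $X$. Since $|\cB|\ge2$, the ballot $P$ does not rank $X$ last. So $i$ has no allies at $R[i\to P]$, and the outcome there is $X$. By Proposition~\ref{prop:last}(a), $P$ forces $X$.

It follows that different elements of $\cB$ cannot be controlled by different voters. If all are controlled, one voter controls them all, and her best element of $\cB$ always wins. Then $\cB$ is the range of $F$ and she is a dictator.
\end{proof}

\section{Proof of Theorem~\ref{thm:joint}: three alternatives}\label{sec:three}

In this section $\cA=\{A,B,C\}$, and $F$ is onto and has no jointly safe manipulation. The letters $X,Y,Z$ denote the three alternatives in any order. The allies of an $XYZ$ voter are the other $XYZ$ voters. Their loyal ballots are $XZY$ and the two ballots that rank $Z$ last.

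\begin{lemma}\label{lem:bury}
Let $F(R)=Y$, and let $U$ be the set of all $XYZ$ voters at $R$. Then $F(R[U\to XZY])\ne X$.
\end{lemma}

\begin{proof}
Suppose $F(R[U\to XZY])=X$. By Proposition~\ref{prop:last}(b), $Z$ loses whenever the members of $U$ cast loyal ballots and the rest vote as in $R$. Start at $R$ and switch the members of $U$ to $XZY$ one at a time. The first change of outcome is from $Y$ to $X$, so it is a manipulation. The manipulator's allies are the members of $U$ who have not yet switched, and no loyal ballots of theirs elect $Z$. The manipulation is therefore jointly safe, a contradiction.
\end{proof}

\begin{lemma}\label{lem:raise}
If $F(R)=Y$ and $R_i=XYZ$, then $F(R[i\to YXZ])=Y$.
\end{lemma}

\begin{proof}
Put $R'=R[i\to YXZ]$. By Proposition~\ref{prop:last}(b), $F(R')\ne Z$. Suppose $F(R')=X$.

Replace every ballot $XZY$ by $ZXY$ in both $R$ and $R'$. The new $R$ elects $Y$, by Proposition~\ref{prop:last}(a). By Proposition~\ref{prop:last}(b), the new $R'$ elects neither $Y$ (compare it with the old $R'$) nor $Z$ (compare it with the new $R$). So it still elects $X$, and we may assume that $R$ has no $XZY$ voters.

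Let $U$ be the set of allies of $i$ at $R$, and put $S=R'[U\to XZY]$. The $XZY$ voters at $S$ are exactly the members of $U$, and $S[U\to XYZ]=R'$ elects $X$. Lemma~\ref{lem:bury}, with $Y$ and $Z$ exchanged, gives $F(S)\ne Z$. By Proposition~\ref{prop:last}(b), $Z$ loses whenever $i$ votes $YXZ$, her allies cast loyal ballots, and the rest vote as in $R$. So $(R,i,YXZ)$ is jointly safe, a contradiction.
\end{proof}

We write $P^n$ for the profile at which everybody votes $P$.

\begin{lemma}\label{lem:second}
If no single voter can force $A$, then $F((BAC)^n)=A$ or $F((CAB)^n)=A$.
\end{lemma}

\begin{proof}
Among the profiles that elect $A$, choose one for which the set $W$ of voters ranking $A$ last is as large as possible. Let $V$ be the set of remaining voters. Call a list $Q$ of ballots for $V$ \emph{good} if it forces $A$. By Proposition~\ref{prop:last}(a), a good list exists, and hence $|V|\ge2$. By the choice of $W$, no ballot in a good list ranks $A$ last.

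Let $G(Q)$ be the outcome when $V$ votes $Q$ and everybody in $W$ votes $CBA$. By Proposition~\ref{prop:last}(a), $Q$ is good if and only if $G(Q)=A$. Since a voter with no allies gets her best option, we have:
\begin{itemize}
\item[($*$)] If a good list does not contain the ballot $P\in\{ABC,ACB\}$, it stays good when any one member of $V$ switches to $P$.
\end{itemize}

By ($*$) and $|V|\ge2$, some good list contains both $ABC$ and $ACB$. From it form $Q'$ by replacing every $ABC$ with $BAC$, and $Q''$ by replacing every $ACB$ with $CAB$. Suppose neither is good. Then Proposition~\ref{prop:last}(b) gives $G(Q')=B$ and $G(Q'')=C$. By Proposition~\ref{prop:last}(a), making both replacements elects $B$ and also elects $C$, which is absurd. So one of $Q'$ and $Q''$ is good.

Goodness and the conclusion of the lemma are symmetric in $B$ and $C$. After exchanging these names if necessary, and defining $G$ with the new names, we may assume that some good list contains $BAC$ but not $ABC$. Choose such a list $Q$ for which the set $U$ of $BAC$ voters is as large as possible. We claim that $U=V$. Otherwise take $k\in V\setminus U$, and consider four lists that agree with $Q$ outside $U\cup\{k\}$:
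\[
\begin{array}{c|cccc}
 &Q^1&Q^2&Q^3&Q^4\\ \hline
\text{voters in }U&BAC&BCA&BCA&BAC\\
\text{voter }k&ABC&ABC&BAC&BAC
\end{array}
\]
By ($*$), $G(Q^1)=A$. In the corresponding full profile $U$ is the set of all $BAC$ voters, so $G(Q^2)\ne B$ by Lemma~\ref{lem:bury}. Since $U\neq\emptyset$, the choice of $W$ gives $G(Q^2)\ne A$. Thus $G(Q^2)=C$, and then $G(Q^3)=C$ by Proposition~\ref{prop:last}(a).

In the full profile corresponding to $Q^3$, the set of all $BCA$ voters is $U$, because $Q$ contains no such ballot and $W$ votes $CBA$. So $G(Q^4)\ne B$ by Lemma~\ref{lem:bury}. Comparing $Q^4$ with $Q^1$, Proposition~\ref{prop:last}(b) gives $G(Q^4)\ne C$. Hence $Q^4$ is good. It contains no $ABC$ ballot and more $BAC$ ballots than $Q$, a contradiction.

Thus $V$ forces $A$ by voting $BAC$ unanimously, and $F((BAC)^n)=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint} for $m=3$]
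Suppose $F$ is not dictatorial. By Proposition~\ref{prop:control}, some alternative, say $A$, cannot be forced by a single voter. By Lemma~\ref{lem:second} we may assume that $F((BAC)^n)=A$. Then no single voter can force $B$, since by Proposition~\ref{prop:control} she would force it with the ballot $BAC$. Lemma~\ref{lem:second}, applied to $B$, gives
\begin{equation}\label{eq:B}
F((ABC)^n)=B\quad\text{or}\quad F((CBA)^n)=B.
\end{equation}
Starting from $(BAC)^n$, repeated use of Lemma~\ref{lem:raise} gives $F((ABC)^n)=A$. Next, $F((BCA)^n)$ is not $B$, by Lemma~\ref{lem:bury}. It is not $A$ either, since then $F$ would be constant by Proposition~\ref{prop:last}(a). So it is $C$, and repeated use of Lemma~\ref{lem:raise} gives $F((CBA)^n)=C$. This contradicts~\eqref{eq:B}.
\end{proof}

\section{Proof of Theorem~\ref{thm:full}: four or more alternatives}\label{sec:four}

Assume for now that $m\ge4$ and $n\ge2$. In a large electorate almost every voter has allies, so we begin with profiles in which few types occur.

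Fix a permutation $\sigma$ of $\cA$ without fixed points. For each $X$ fix a ballot $D_X$ with $\sigma(X)$ first and $X$ last. Call these $m$ ballots \emph{standard}. Call a ballot \emph{free} if no standard ballot has both the same first and the same last alternative. Once the first alternative is chosen, $m-2\ge2$ choices of last alternative give a free ballot. Hence:
\begin{itemize}
\item[(F1)] For each $X$ there are two free ballots with $X$ first and different last alternatives.
\item[(F2)] For any distinct $X,Y$ there is a free ballot of the form $XY\cdots$.
\item[(F3)] A voter with a free ballot has no allies among the voters with standard ballots.
\end{itemize}
A \emph{pair rule} is a two-voter rule obtained from $F$ by fixing standard ballots for all but two voters. Those two may cast any ballots. We show first that $F$ is dictatorial if some pair rule takes at least three values, and then that otherwise $F$ takes at most two values.

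\begin{lemma}\label{lem:pair}
Let $G$ be a pair rule whose range $\cB$ has at least three elements. Then one of its two voters can force, under $G$, every element of $\cB$.
\end{lemma}

\begin{proof}
Call the voters 1 and 2. By (F3), a voter gets her best option under $G$ if her ballot is free and differs from the other's in its first or its last alternative. We use this throughout.

\emph{Step 1. Each $X\in\cB$ wins at some pair of ballots that do not both rank $X$ first.}
Suppose not, and take a pair at which $X$ wins. Using (F1), replace the ballot of voter 1, and then that of voter 2, by a free ballot with $X$ first and a last alternative different from the other's. We obtain $G(P,Q)=X$ with $P=X\cdots Y$, $Q=X\cdots Z$ and $Y\ne Z$. Take a free ballot $P'=ZX\cdots$. Then $G(P',Q)\in\{Z,X\}$, so $G(P',Q)=Z$ by our supposition. Since $Q$ ranks $Z$ last, Proposition~\ref{prop:last}(a) shows that voter 1 forces $Z$ under $G$ with $P'$. Symmetrically, voter 2 can force $Y$. This is impossible.

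\emph{Step 2. If either voter casts a free ballot with $X\in\cB$ first, then $X$ is an option of the other.}
By Step 1 and symmetry, we may assume that $G(P_0,Q_0)=X$, where $Q_0$ does not rank $X$ first. Then $G(P,Q_0)=X$ for every free $P$ with $X$ first. This proves the claim for ballots of voter 1. Given a free $Q$ with $X$ first, use (F1) to choose such a $P$ with a different last alternative. Since $X$ is an option of voter 2 against $P$, we get $G(P,Q)=X$. This proves the claim for ballots of voter 2.

\emph{Step 3. For distinct $X,Y\in\cB$, voter 1 can force $X$ or voter 2 can force $Y$.}
Take free ballots $P=XY\cdots$ and $Q=YX\cdots$. By Step 2, $G(P,Q)\in\{X,Y\}$. Suppose it is $X$; the other case is symmetric. Then $Y$ is not an option of voter 2 against $P$. If $P$ does not force $X$, some $Z\notin\{X,Y\}$ is such an option, and a free ballot $Q'=YZ\cdots$ gives $G(P,Q')=Z$. But by Step 2 voter 1 can obtain $Y$ against $Q'$, and $P$ ranks $Y$ above $Z$. This contradiction shows that $P$ forces $X$.

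Finally, suppose voter 1 cannot force some $X\in\cB$. By Step 3, voter 2 can force every other element of $\cB$. Take distinct $Y,Z\in\cB\setminus\{X\}$. As voter 2 can force $Z$, voter 1 cannot force $Y$. By Step 3 again, voter 2 can force $X$ as well.
\end{proof}

\begin{lemma}\label{lem:spread}
If some pair rule takes at least three values, then $F$ is dictatorial.
\end{lemma}

\begin{proof}
Choose a pair rule whose range $\cB$ is as large as possible. Call $(i,R)$ \emph{full} if all voters other than $i$ cast standard ballots at $R$ and $O_i(R)=\cB$. By Lemma~\ref{lem:pair}, a full pair exists.

Fix $X\in\cB$, and choose a full pair $(i,R)$ in which as many voters other than $i$ as possible cast $D_X$. Suppose some $j\ne i$ does not. Fixing the ballots of $R$ outside $\{i,j\}$ gives a pair rule whose range contains $\cB$, and so equals $\cB$. By Lemma~\ref{lem:pair}, one of $i$ and $j$ can force every element of $\cB$ under this rule. Give the other the ballot $D_X$. This produces a full pair with one more such ballot, a contradiction.

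So all voters other than $i$ rank $X$ last, and $i$ controls $X$ in $\cB$. Since $X$ was arbitrary, Proposition~\ref{prop:control} applies.
\end{proof}

\begin{lemma}\label{lem:standard}
If every pair rule takes at most two values, then $F$ takes at most two values on profiles of standard ballots.
\end{lemma}

\begin{proof}
All ballots in this proof are standard. Suppose the conclusion fails. Fix the ballots of as many voters as possible, subject to the condition that the set $V$ of remaining voters can still produce at least three outcomes. By hypothesis $|V|\ge3$. We consider only profiles that contain the fixed ballots. For $j\in V$, let $S(j,P)$ be the set of outcomes of those in which $j$ votes $P$. By the choice of $V$, each such set has at most two elements.

Any two of our profiles are joined by a sequence of single-voter changes. As at least three outcomes occur, there are two single-voter changes that switch the outcome between two different unordered pairs of alternatives. Since $|V|\ge3$, we can choose distinct $j,k\in V$ such that $j$ keeps a ballot $P$ during the first change and $k$ keeps a ballot $Q$ during the second. Then $S(j,P)$ and $S(k,Q)$ are different two-element sets. They intersect, because $j$ can vote $P$ while $k$ votes $Q$. So we may write
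\[
S(j,P)=\{A,B\},\qquad S(k,Q)=\{A,C\},\qquad B\ne C.
\]
Take a third voter $i\in V$. At a profile where $j$ votes $P$ and $B$ wins, switch $i$ to $D_A$. The outcome stays in $\{A,B\}$, and is not $A$ by Proposition~\ref{prop:last}(b). Hence $B\in S(i,D_A)$, and likewise $C\in S(i,D_A)$. But when $i,j,k$ vote $D_A,P,Q$ respectively, the outcome lies in $S(j,P)\cap S(k,Q)=\{A\}$. So $S(i,D_A)$ has at least three elements, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extend}
If every pair rule takes at most two values, then so does $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:standard}, there are distinct $A,B$ such that every profile of standard ballots elects $A$ or $B$. Suppose some profile elects neither. Choose one for which the set $K$ of voters with non-standard ballots is as small as possible, so that $K\ne\emptyset$. Call a profile \emph{critical} if it elects neither $A$ nor $B$ and its non-standard ballots are cast exactly by the members of $K$.

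If $R$ is critical and $i\in K$, then the minimality of $K$ and Proposition~\ref{prop:last}(b) give
\begin{equation}\label{eq:critical}
F(R[i\to D_A])=B,\qquad F(R[i\to D_B])=A.
\end{equation}
So $i$ has at least three options, and the hypothesis implies $|K|\ge2$.

We claim that no critical profile $R$ has both a voter $i\in K$ who ranks $A$ last and a voter $j\in K$ who ranks $B$ last. Otherwise consider $R[i\to D_A][j\to D_B]$. If $i$ switches first, then \eqref{eq:critical} and Proposition~\ref{prop:last}(a) show that this profile elects $B$. If $j$ switches first, they show that it elects $A$. This proves the claim.

Since $m\ge4$, there is a free ballot $T_A=\cdots BA$: put first any alternative outside $\{A,B,\sigma(A)\}$. Likewise there is a free ballot $T_B=\cdots AB$.

Take a critical profile $R$ and distinct $i,j\in K$. By the claim and symmetry, we may assume that nobody in $K$ ranks $A$ last. Then, by (F3), voter $i$ has no allies at $R'=R[i\to T_A]$. She has the option $F(R)$, which $T_A$ ranks above $A$ and $B$. So $R'$ is critical. By the claim, nobody in $K$ ranks $B$ last at $R'$. The same argument now shows that $R'[j\to T_B]$ is critical. There $i$ ranks $A$ last and $j$ ranks $B$ last, contrary to the claim.
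\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $F$ satisfy~\eqref{eq:standing} and take at least three values. We show that it is dictatorial. If $n=1$, the voter has no allies and always gets her best alternative in the range. If $n\ge2$ and $m\ge4$, then by Lemma~\ref{lem:extend} some pair rule takes at least three values, and Lemma~\ref{lem:spread} applies.

If $n=2$ and $m=3$, call every ballot free. Then (F1) and (F2) hold, and (F3) is not needed because no ballots are fixed. The proof of Lemma~\ref{lem:pair} therefore applies to $G=F$. One voter can force every alternative, and Proposition~\ref{prop:control} makes her a dictator.
\end{proof}

Since fully safe manipulations are jointly safe, this also completes the proof of Theorem~\ref{thm:joint}.

\section{Discussion}\label{sec:discussion}

A designer might hope to deter manipulation by making every strategic vote vulnerable to mis-coordination among voters with similar views. \citet{SW} showed that uncertainty about who will copy a ballot cannot achieve this. We have shown that, with four or more alternatives, neither can complete uncertainty about the ballots of all the voters who share the manipulator's best and worst alternatives. With three alternatives it can be achieved, but only if allies may cast ballots that put their worst alternative above their best.

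Several questions remain. Our theorems assume that voters other than the allies are sincere. Examples~\ref{ex:top} and~\ref{ex:bottom} rule out two ways of widening the set of allies, but we have not characterised the notions of similarity for which fully safe manipulations always exist. Those two rules are not Pareto efficient, and it is natural to ask whether a shared first alternative suffices for efficient rules when $m\ge4$.

Finally, the rule in Example~\ref{ex:three} can penalise an alternative for gaining first places, and it treats one alternative as a status quo. It would be interesting to describe all the three-alternative rules that have no fully safe manipulation, and in particular to know whether an onto, non-dictatorial one can be monotonic or neutral.

\begin{thebibliography}{99}

\bibitem[Arribillaga et~al.(2026)]{ABF}
Arribillaga, R.P., Bonifacio, A.G., Fioravanti, F., 2026. Obvious group manipulations in voting. arXiv:2611.26224.

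\bibitem[Barber\`a and Peleg(1990)]{BP}
Barber\`a, S., Peleg, B., 1990. Strategy-proof voting schemes with continuous preferences. Social Choice and Welfare 7, 31--38.

\bibitem[Conitzer et~al.(2011)]{CWX}
Conitzer, V., Walsh, T., Xia, L., 2011. Dominating manipulations in voting with partial information. In: Proceedings of AAAI 2011.

\bibitem[Gibbard(1973)]{Gibbard}
Gibbard, A., 1973. Manipulation of voting schemes: a general result. Econometrica 41, 587--601.

\bibitem[Grandi et~al.(2017)]{GHRS}
Grandi, U., Hughes, D., Rossi, F., Slinko, A., 2017. Gibbard--Satterthwaite games for $k$-approval voting rules. arXiv:1707.05619.

\bibitem[Hartman et~al.(2025)]{HST}
Hartman, E., Segal-Halevi, E., Tao, B., 2025. It's not all black and white: degree of truthfulness for risk-avoiding agents. In: Proceedings of EC 2025.

\bibitem[Hazon and Elkind(2010)]{HE}
Hazon, N., Elkind, E., 2010. Complexity of safe strategic voting. In: Proceedings of COMSOC 2010.

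\bibitem[Ianovski et~al.(2011)]{IYEW}
Ianovski, E., Yu, L., Elkind, E., Wilson, M.C., 2011. The complexity of safe manipulation under scoring rules. In: Proceedings of IJCAI 2011.

\bibitem[Mossel and R\'acz(2015)]{MR}
Mossel, E., R\'acz, M.Z., 2015. A quantitative Gibbard--Satterthwaite theorem without neutrality. Combinatorica 35, 317--387.

\bibitem[Muto and Sato(2017)]{MS}
Muto, N., Sato, S., 2017. An impossibility under bounded response of social choice functions. Games and Economic Behavior 106, 1--15.

\bibitem[Peters and Veselova(2023)]{PV}
Peters, H., Veselova, Y., 2023. On the safety of group manipulation. Social Choice and Welfare 61, 713--732.

\bibitem[Satterthwaite(1975)]{Satterthwaite}
Satterthwaite, M.A., 1975. Strategy-proofness and Arrow's conditions: existence and correspondence theorems for voting procedures and social welfare functions. Journal of Economic Theory 10, 187--217.

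\bibitem[Sen(2001)]{Sen}
Sen, A., 2001. Another direct proof of the Gibbard--Satterthwaite theorem. Economics Letters 70, 381--385.

\bibitem[Slinko and White(2014)]{SW}
Slinko, A., White, S., 2014. Is it ever safe to vote strategically? Social Choice and Welfare 43, 403--427. arXiv:1301.1420.

\bibitem[Wilson and Reyhani(2010)]{WR}
Wilson, M.C., Reyhani, R., 2010. The probability of safe manipulation. In: Proceedings of COMSOC 2010.

\bibitem[Yoshimura(2026)]{Yoshimura}
Yoshimura, T., 2026. Safe manipulation of tops-only voting rules. arXiv:2611.18282.

\end{thebibliography}

\end{document}
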